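\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand*{\E}{\mathbf{E}}
\newcommand*{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that random regular graphs\\ decompose into stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Delcourt, Greenhill, Isaev, Lidick\'y and Postle showed that, subject to divisibility, the edges of a random $d$-regular graph can with high probability be partitioned into stars with $k$ edges whenever $d\geq 4$ and $d/2<k\leq d/2+\max\{1,\frac16\log d\}$. Most of their proof is spent on a second moment sum in $d-k+1$ dimensions. We write the second moment exactly as a one-dimensional integral, and find the maximum of its exponent using a recurrence for the hypergeometric distribution. This gives a short proof of their theorem for all degrees, with $\frac14$ in place of $\frac16$. It also proves their numerical existence criterion and the case $(d,k)=(4,3)$, which previously rested on a separate paper.
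\end{abstract}

\section{Introduction}\label{s:introduction}

A graph has a \emph{$k$-star decomposition} if it is an edge-disjoint union of copies of $K_{1,k}$. We ask when this holds for $\mathcal{G}_{n,d}$, the uniformly random $d$-regular graph on $n$ labelled vertices. The integers $d$ and $k$ are fixed, and $n$ tends to infinity through the values for which $2k$ divides $dn$. We write a.a.s.\ (asymptotically almost surely) for ``with probability tending to~1''. Logarithms are natural.

\subsection{Earlier work and the independence ratio}

Delcourt and Postle~\cite{DP} proved that $\mathcal{G}_{n,4}$ a.a.s.\ has a 3-star decomposition. Delcourt, Greenhill, Isaev, Lidick\'y and Postle~\cite[Theorem~1.4]{DGILP} extended this to all $d\geq 4$ and $d/2<k\leq d/2+\max\{1,\frac16\log d\}$, quoting~\cite{DP} for $d=4$. Both papers use the small subgraph conditioning method of Robinson and Wormald~\cite{RW}.

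When $k>d/2$, the vertices at which no star is centred form an independent set of density $1-d/(2k)$. This rules out decompositions beyond $k=d/2+(1+o(1))\log d$. Harangi~\cite{harangi} matched this bound asymptotically by building a decomposition from a large independent set, supplied by the theorem of Ding, Sly and Sun~\cite{DSS}. His range is wider than ours, but his theorem requires $d$ to be sufficiently large. Gerencs\'er and Harangi~\cite{GH} applied this approach to particular pairs $(d,k)$.

\subsection{Main results}

We give a short proof of the theorem of Delcourt et al.\ for every degree. A slightly better constant comes at no extra cost.

\begin{theorem}\label{thm:range}
If $d\geq 4$ and $d/2<k\leq d/2+\max\{1,\frac14\log d\}$, then $\mathcal{G}_{n,d}$ a.a.s.\ has a $k$-star decomposition.
\end{theorem}

The same argument yields their criterion for individual pairs $(d,k)$. As in~\cite{DGILP}, for $d/2<k<d$ and $x>0$ put
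\[
f(x)=\binom{d}{k}^{-1}\sum_{i=0}^{d-k}\binom{k}{i}\binom{d-k}{i}x^{k-i},
\]
let $\eta=\eta(x)$ be the positive root of
\begin{equation}\label{eq:eta}
d\,f(x)\,\eta^2+2(d-k)\,\eta=2k-d,
\end{equation}
and consider the equation
\begin{equation}\label{eq:stationary}
(x+1)f'(x)=k\big(1+\eta(x)\big)f(x).
\end{equation}
It always has the solution $x=1$.

\begin{theorem}\label{thm:criterion}
Suppose that $d/2<k<d$ and $(2k-d)^2<4k-d-2$. If \eqref{eq:stationary} has no solution with $1<x<\frac{5k-2d}{d-k}$, then $\mathcal{G}_{n,d}$ a.a.s.\ has a $k$-star decomposition.
\end{theorem}

This contains~\cite[Theorem~1.5]{DGILP}, where solutions must also be excluded on an interval to the left of~1.

\subsection{Outline of the paper}

We keep the random variable and the conditioning method of~\cite{DGILP,DP}. These are described in Section~\ref{s:model}, which also states the two standard results on which we rely. Section~\ref{s:cycles} deals with short cycles.

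The main saving is in the second moment. In~\cite[Sections~5 and~6]{DGILP} it is a sum over a polytope of dimension $d-k+1$. Evaluating it involves a Hessian determinant, a boundary analysis which depends on first moment estimates, and three separate arguments for the uniqueness of the stationary point. In Section~\ref{s:second} we use Euler's beta integral to replace the sum by an integral in one variable, whose stationary points are the solutions of~\eqref{eq:stationary}. In Section~\ref{s:unique} we control these solutions through a single identity, Lemma~\ref{lem:key}.

The closest calculation to ours that we know of is by Adler and Haber~\cite{AH}. They reduce the second moment of the number of $k$-factors to a sum over one overlap variable, and evaluate it using tilted hypergeometric distributions and a local limit theorem. We use the same distributions, while the beta integral removes the need for a local limit theorem.

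\section{Configuration model}\label{s:model}

From now on $d/2<k<d$, and we write
\[
r=2k-d,\qquad \ell=d-k,\qquad p=\frac{d}{2k},\qquad N=\frac{dn}{2},\qquad \theta=\frac{(r-1)^2}{d-1}.
\]
Thus $r$ and $\ell$ are positive integers, $k=\ell+r$, $d=2\ell+r$ and $\frac12<p<1$. The inequality $(2k-d)^2<4k-d-2$ says that $\theta<1$. We will use the identities
\begin{equation}\label{eq:identities}
p(1-p)=\frac{rd}{4k^2},\qquad r^2+\frac{4\ell^2}{d-1}=d(1+\theta).
\end{equation}

Take $n$ \emph{cells} of $d$ \emph{points} each, and let $P$ be a uniformly random \emph{pairing}, that is, a perfect matching of the $2N$ points. Contracting the cells gives a $d$-regular multigraph. Let $X_j$ count its cycles of length $j$. Bollob\'as~\cite{bollobas} showed that any finite collection of the $X_j$ converges in distribution to independent Poisson variables with means
\[
\lambda_j=\frac{(d-1)^j}{2j}.
\]
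In particular, the event $X_1=X_2=0$ has probability bounded away from zero. Conditioned on this event, the multigraph is distributed as $\mathcal{G}_{n,d}$. So properties which hold a.a.s.\ for $P$ transfer to $\mathcal{G}_{n,d}$.

\subsection{Small subgraph conditioning}

We use the following form of the method, where $(a)_t$ is the falling factorial.

\begin{theorem}[{Janson~\cite[Theorem~1 and Lemma~1]{janson}}]\label{thm:SSCM}
Let $\lambda_j>0$ and $\delta_j>-1$ be constants for $j\geq1$. For each $n$, let $Y,X_1,X_2,\ldots$ be nonnegative integer random variables on a common probability space, with $\E Y>0$. Suppose that, as $n\to\infty$,
\begin{itemize}
\item[\emph{(A1)}] the $X_j$ converge jointly to independent Poisson variables with means $\lambda_j$;
\item[\emph{(A2)}] $\E\big(Y\prod_j (X_j)_{t_j}\big)/\E Y\to\prod_j\big(\lambda_j(1+\delta_j)\big)^{t_j}$ for every finite sequence $(t_j)$ of nonnegative integers;
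\item[\emph{(A3)}] $\sum_j\lambda_j\delta_j^2<\infty$;
\item[\emph{(A4)}] $\E Y^2/(\E Y)^2\to\exp\big(\sum_j\lambda_j\delta_j^2\big)$.
\end{itemize}
Then a.a.s.\ $Y>0$.
\end{theorem}

\subsection{The random variable}

Borrowing a term from~\cite{DP}, we call an assignment $\sigma$ of signs $\pm1$ to the points a \emph{signature} if $pn$ cells, the \emph{centres}, contain exactly $k$ positive points each, and the other cells contain none. Every signature has $N$ points of each sign. It \emph{splits} a set of pairs if each pair in the set receives both signs.

Let $\mathcal{S}$ be the set of signatures, and let $Y$ be the number of them which split $P$. If $Y>0$ and the multigraph is simple, then we obtain a $k$-star decomposition by taking such a signature and giving each edge to its positive end. It therefore suffices to show that a.a.s.\ $Y>0$. We already have (A1).

\section{First moment and short cycles}\label{s:cycles}

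There are $(2N-1)!!$ pairings and each signature splits $N!$ of them, so
\begin{equation}\label{eq:first}
\E Y=\frac{|\mathcal{S}|\,N!}{(2N-1)!!}>0.
\end{equation}
No estimate of this quantity will be needed. Put $\delta_j=\big(\frac{1-r}{d-1}\big)^j$, and note that $|\delta_j|<1$.

\begin{lemma}\label{lem:cycles}
Condition \emph{(A2)} holds. If $\theta<1$, then $\exp\big(\sum_j\lambda_j\delta_j^2\big)=(1-\theta)^{-1/2}$.
\end{lemma}

\begin{proof}
The second statement follows from $\lambda_j\delta_j^2=\theta^j/(2j)$. For the first, let $\sigma$ be uniform on $\mathcal{S}$. Then $\E\sigma_a=0$ for each point $a$, while distinct points $a,b$ of one cell satisfy
\[
\E(\sigma_a\sigma_b)=1-2p\cdot\frac{2k\ell}{d(d-1)}=\frac{r-1}{d-1}.
\]
The restrictions of $\sigma$ to a bounded number of cells are asymptotically independent.

Let $Q$ be a set of $s$ disjoint pairs, with $s$ fixed. Counting as in~\eqref{eq:first},
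\begin{equation}\label{eq:planted}
\frac{\E(Y\mid Q\subseteq P)}{\E Y}
=\Pr(\sigma\text{ splits }Q)\prod_{i=0}^{s-1}\frac{2N-2i-1}{N-i}
=\E\prod_{ab\in Q}(1-\sigma_a\sigma_b)+o(1).
\end{equation}
Suppose that $Q$ forms vertex-disjoint cycles, and expand the last product. A term which uses some but not all pairs of a cycle involves exactly one point of some cell, so its expectation is $o(1)$. Hence~\eqref{eq:planted} tends to the product of $1+\delta_{|C|}$ over the cycles $C$ of $Q$.

The ratio in (A2) is the sum of~\eqref{eq:planted}, with weight $\Pr(Q\subseteq P)\sim(dn)^{-s}$, over all sequences of distinct cycles of the prescribed lengths which can occur together, where $Q$ is their union. There are asymptotically $\big(nd(d-1)\big)^j/(2j)$ choices for each $j$-cycle, so the vertex-disjoint sequences have total weight tending to $\prod_j\lambda_j^{t_j}$. For any other sequence, $Q$ meets fewer than $s$ cells. These sequences have total weight $O(1/n)$, and are negligible because~\eqref{eq:planted} is bounded.
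\end{proof}

\section{Second moment}\label{s:second}

\subsection{Overlaps of random sets}

For a random variable $J$ with finitely many values and for $x>0$, write $\E_x\,g(J)=\E\big(g(J)x^J\big)/\E x^J$. The next lemma collects two known facts about the tilted (or noncentral) hypergeometric distribution. For the first, see Mantel and Hankey~\cite{MH}. The second follows from the representation as a sum of independent Bernoulli variables~\cite{KY}, and is also used in~\cite{AH}. We derive both from one recurrence.

\begin{lemma}\label{lem:overlap}
Let $J$ be the size of the intersection of two independent uniformly random $a$-subsets of an $M$-set, where $M/2<a<M$, and put $s=2a-M$. Let $\mu$ and $V$ be the mean and variance of $J$ under $\E_x$. Then
\begin{itemize}
\item[\emph{(i)}] $\E_x\big(J(J-s)\big)=x\big((a-\mu)^2+V\big)$, and hence
\[
M\mu-a^2=(x-1)\big((a-\mu)^2+V\big)=(1-1/x)\,\E_x\big(J(J-s)\big);
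\]
\item[\emph{(ii)}] $V/\mu+V/(a-\mu)\leq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
The tilted probabilities $\pi_j$ are proportional to $\binom aj\binom{M-a}{a-j}x^j$, and vanish unless $s\leq j\leq a$. Therefore
\[
(j+1)(j+1-s)\,\pi_{j+1}=x\,(a-j)^2\,\pi_j\qquad\text{for } s-1\leq j\leq a-1.
\]
Summing over $j$ gives the first part of (i). The rest of (i) follows since $J(J-s)-(a-J)^2=MJ-a^2$.

On the same range of $j$, let $u_j=(j+1)\pi_{j+1}$ and $v_j=(a-j)\pi_j$. The ratio $v_j/u_j=\frac{j+1-s}{x(a-j)}$ increases with $j$, so Chebyshev's covariance inequality gives
\[
\mu-1+\frac{V}{\mu}=\frac{\sum_j ju_j}{\sum_j u_j}\leq\frac{\sum_j jv_j}{\sum_j v_j}=\mu-\frac{V}{a-\mu}.\qedhere
\]
\end{proof}

Let $H$ denote the variable $J$ when $(M,a)=(d,k)$, so that $f(x)=\E x^H$. Define $m(x)=\E_xH=xf'(x)/f(x)$. The usual formulae for the hypergeometric mean and variance give
\begin{equation}\label{eq:moments}
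m(1)=f'(1)=\frac{k^2}{d},\qquad m'(1)=\Var H=\frac{k^2\ell^2}{d^2(d-1)}.
\end{equation}

\subsection{Laplace integration}

\begin{lemma}\label{lem:second}
If $\theta<1$ and $x=1$ is the only positive solution of~\eqref{eq:stationary}, then $\E Y^2/(\E Y)^2\to(1-\theta)^{-1/2}$.
\end{lemma}

\begin{proof}
Choose two signatures independently and uniformly, and let $T$ be the number of points which are positive in both. A pairing is split by both exactly when it matches the $T$ points with signs $(+,+)$ to those with signs $(-,-)$, and the $N-T$ points with signs $(+,-)$ to those with signs $(-,+)$. By Euler's beta integral, the number of such pairings is
\[
T!\,(N-T)!=(N+1)!\int_0^\infty\frac{x^T}{(1+x)^{N+2}}\dd x.
\]
Now $\E Y^2=|\mathcal{S}|^2\,\E\big(T!\,(N-T)!\big)/(2N-1)!!$. With~\eqref{eq:first}, this gives the exact formula
\begin{equation}\label{eq:integral}
\frac{\E Y^2}{(\E Y)^2}=\frac{N+1}{4^N}\binom{2N}{N}\int_0^\infty\frac{R_n(x)}{(1+x)^2}\dd x,
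\qquad R_n(x)=\Big(\frac{2}{1+x}\Big)^{N}\E x^T.
\end{equation}

We first find the exponent of $R_n$. The number $B$ of common centres of the two signatures is the variable of Lemma~\ref{lem:overlap} with $(M,a)=(n,pn)$. Given $B$, the overlap $T$ is a sum of $B$ independent copies of $H$. Hence $\E x^T=\E f(x)^B$, and
\begin{equation}\label{eq:log-derivative}
\frac{x}{n}\,(\log R_n)'(x)=\beta_n(x)\,m(x)-\frac d2\cdot\frac{x}{1+x},
\end{equation}
where $\beta_n(x)=\frac1n\E_{f(x)}B$ lies in $[2p-1,p]$. For fixed $x$, put
\[
q(b)=b-p^2-\big(f(x)-1\big)(p-b)^2.
\]
The tilted variance of $B$ is at most $n$ by Lemma~\ref{lem:overlap}(ii), so part (i) gives $|q(\beta_n)|\leq|f(x)-1|/n$. We have $q(2p-1)<0<q(p)$, and $q'\geq 2p-1>0$ on $[2p-1,p]$. So $q$ has a unique zero $\beta=\beta(x)$ in $(2p-1,p)$, and
\begin{equation}\label{eq:beta-error}
|\beta_n(x)-\beta(x)|\leq\frac{|f(x)-1|}{(2p-1)\,n}.
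\end{equation}
The substitution $b=p/(1+t)$ turns $q(b)$ into $b^2\big(r-2\ell t-d\,f(x)\,t^2\big)/d$, so $\beta=p/(1+\eta)$ by~\eqref{eq:eta}. Define a smooth function $\varphi$ on $(0,\infty)$ by $\varphi(1)=0$ and
\begin{equation}\label{eq:phi}
x\varphi'(x)=\beta(x)\,m(x)-\frac d2\cdot\frac{x}{1+x}.
\end{equation}
As $d/2=pk$, the zeros of $\varphi'$ are precisely the solutions of~\eqref{eq:stationary}. From $R_n(1)=1$, \eqref{eq:log-derivative} and~\eqref{eq:beta-error}, we obtain
\begin{equation}\label{eq:R}
\log R_n(x)=n\varphi(x)+O\big((x-1)^2\big),
\end{equation}
uniformly in $n$ and in $x$ from any compact subset of $(0,\infty)$.

The equation $q(\beta)=0$ gives $\beta(1)=p^2$ and $\beta'(1)=f'(1)\,p^2(1-p)^2$. By~\eqref{eq:identities} and~\eqref{eq:moments}, we find that $\varphi'(1)=0$ and
\[
\varphi''(1)=\frac{r^2}{16}+\frac{\ell^2}{4(d-1)}-\frac d8=-\frac{d(1-\theta)}{16}<0.
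\]
Since $\varphi'$ has no other zero, $\varphi$ strictly increases on $(0,1]$ and strictly decreases on $[1,\infty)$.

Let $c=-\max\{\varphi(\frac12),\varphi(2)\}>0$ and $\varepsilon=\min\{\frac12,c/d\}$. Since $0\leq T\leq N$,
\begin{align*}
R_n(x)&\leq 2^N\,\E\varepsilon^{T}=(1+\varepsilon)^NR_n(\varepsilon)&&\text{for } x\leq\varepsilon,\\
R_n(x)&\leq 2^N\,\E\varepsilon^{N-T}=(1+\varepsilon)^NR_n(1/\varepsilon)&&\text{for } x\geq1/\varepsilon.
\end{align*}
Both bounds are $O(e^{-cn/2})$ by~\eqref{eq:R}, so these ranges contribute $o(1)$ to~\eqref{eq:integral}. On $[\varepsilon,1/\varepsilon]$ we apply Laplace's method, using~\eqref{eq:R} again, and conclude that
\[
\frac{\E Y^2}{(\E Y)^2}\sim\sqrt{\frac N\pi}\cdot\frac14\sqrt{\frac{2\pi}{n\,|\varphi''(1)|}}=\frac{1}{\sqrt{1-\theta}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:range} and~\ref{thm:criterion}}

The remaining ingredient is proved in Section~\ref{s:unique}.

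\begin{lemma}\label{lem:solutions}
Suppose that $\theta<1$ and that~\eqref{eq:stationary} has a positive solution $x\neq1$. Then
\[
x>1,\qquad (\ell-1)(x-1)<2r,\qquad r\geq3\qquad\text{and}\qquad d<e^{2r}.
\]
\end{lemma}

By Theorem~\ref{thm:SSCM} and Lemmas~\ref{lem:cycles} and~\ref{lem:second}, it is enough to check that $\theta<1$ and that no such solution exists.

In Theorem~\ref{thm:range} we have $r\leq 2$ or $d\geq e^{2r}$. In either case $k<d$ and $\theta<1$, and Lemma~\ref{lem:solutions} excludes every solution $x\neq1$.

In Theorem~\ref{thm:criterion} we assume that $\theta<1$, or equivalently that $(r-1)(r-2)<2\ell$. Suppose that $x\neq1$ is a solution. Then $x>1$ and $r\geq3$, so either $\ell\geq3$ or $(r,\ell)=(3,2)$. If $\ell\geq 3$, then $x-1<2r/(\ell-1)\leq3r/\ell$. Otherwise $(d,k)=(7,5)$, and~\eqref{eq:stationary} gives
\[
0<(x+1)f'(x)-5f(x)=\tfrac{5}{21}\,x^2\,(6+4x-x^2),
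\]
so $x<2+\sqrt{10}<\frac{11}{2}$. In both cases $1<x<1+3r/\ell=\frac{5k-2d}{d-k}$, contrary to the hypothesis.\qed

\section{Unique stationary point}\label{s:unique}

We now prove Lemma~\ref{lem:solutions}. Fix a positive solution $x\neq1$ of~\eqref{eq:stationary}, and write $f,m,\beta$ for the values of these functions at $x$.

\subsection{Comparing two correlations}

Define
\[
\rho=\frac{x-1}{x+1},\qquad w=\frac{\beta-p^2}{p(1-p)},\qquad z=\frac{1+w}{1-w},\qquad \gamma=\frac{1}{4p(1-p)}=\frac{k^2}{rd}.
\]
One may think of $\rho$ as the correlation between the signs of two signatures, and of $w$ as the correlation between their sets of centres. We have $\gamma>1$, and $|w|<1$ because $2p-1<\beta<p$. The equation $q(\beta)=0$ becomes
\begin{equation}\label{eq:f-z}
f-1=\frac{4\gamma w}{(1-w)^2}=\gamma\,(z^2-1).
\end{equation}

\begin{lemma}\label{lem:key}
Let $\nu=w/\rho$ and $h=h(x)=\E_x\big(H(H-r)\big)/\E_xH$. Then
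\[
r\nu=d-2h>k-1\qquad\text{and}\qquad \frac{\log z}{\log x}\geq\nu.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:phi} we have $\beta m=\frac d4(1+\rho)$. Since $\beta=d(d+rw)/(4k^2)$, this says that $d+rw=(1+\rho)k^2/m$. Lemma~\ref{lem:overlap}(i) gives $k^2/m=d-(1-1/x)h$, and $(1+\rho)(1-1/x)=2\rho$. Hence $rw=(d-2h)\rho$, which is the stated identity.

Next, $\beta m=pkx/(1+x)$ and $\beta<p$ imply that $m>x(k-m)$. Let $V$ be the variance of $H$ under $\E_x$. The definition of $h$ and Lemma~\ref{lem:overlap}(i) give, respectively,
\[
h=m-r+\frac Vm,\qquad h=\frac{x}{m}\big((k-m)^2+V\big)<k-m+\frac{V}{k-m}.
\]
Adding these and applying Lemma~\ref{lem:overlap}(ii), we get $2h<\ell+1$. Thus $d-2h>k-1$.

In particular $\nu>1$, as $k-1\geq r$. Finally, $\log z/\log x=\artanh(\nu\rho)/\artanh\rho$. This is at least $\nu$ because $\artanh$ is odd, and is convex on $[0,1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:solutions}: solutions below 1}

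Suppose that $x<1$. The value $h(x)+r$ is the mean of the distribution with weights $j\Pr(H=j)\,x^j$. It increases with $x$, since its derivative with respect to $\log x$ is a variance. By~\eqref{eq:moments} it follows that $h(x)\leq h(1)=\ell^2/(d-1)$. Lemma~\ref{lem:key} and~\eqref{eq:identities} then give
\[
r\nu\geq d-\frac{2\ell^2}{d-1}=\frac{r^2+d(1-\theta)}{2}>\frac{r^2}{2},
\]
so $z\leq x^\nu<x^{r/2}$. Using Jensen's inequality, then~\eqref{eq:f-z}, and then Bernoulli's inequality, we reach the contradiction
\[
x^{k^2/d}\leq f=1+\gamma\,(z^2-1)\leq z^{2\gamma}<x^{r\gamma}=x^{k^2/d}.
\]

\subsection{Proof of Lemma~\ref{lem:solutions}: solutions above 1}

We now know that $x>1$, and so $0<w<1$ by~\eqref{eq:f-z}. Lemma~\ref{lem:key} gives
\[
(k-1)(x-1)<rw(x+1)<r(x-1)+2rw,
\]
and therefore
\begin{equation}\label{eq:x-bound}
(\ell-1)(x-1)<2rw<2r.
\end{equation}
To show that $r\geq3$ and $d<e^{2r}$, we rule out the following three cases.

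\medskip
\noindent\textbf{Case 1: $r\leq2$ and $\ell=1$.}
Here $f(x)=x^r(x+k)/d$, and~\eqref{eq:stationary} gives $\eta=r/\big(x(x+k)\big)$. Then~\eqref{eq:eta} becomes $x(x+k)=rx^{r-1}+2$. This is $(x-1)(x+3)=0$ when $r=1$, and $(x-1)(x+2)=0$ when $r=2$. Neither has a root above~1.

\medskip
\noindent\textbf{Case 2: $r\leq2$ and $\ell\geq2$.}
By~\eqref{eq:f-z} and Lemma~\ref{lem:key} we have $f\geq z^2\geq x^{r\nu}>x^{k-1}$. On the other hand, \eqref{eq:x-bound} gives $x<1+2r\leq\binom{r+2}{2}\leq\binom k2$. Discarding the nonpositive terms with $i\geq3$, we obtain
\begin{align*}
\binom dk\big(f-x^{k-1}\big)&=\sum_{i=0}^{\ell}\binom ki\binom \ell i\big(x^{k-i}-x^{k-1}\big)\\
&\leq x^{k-2}(x-1)\left(x-\binom k2\binom\ell2\right)<0,
\end{align*}
a contradiction.

\medskip
\noindent\textbf{Case 3: $r\geq3$ and $d\geq e^{2r}$.}
We have $f=\sum_j\E\binom Hj\,(x-1)^j$, where $\E\binom Hj=\binom kj(k)_j/(d)_j\leq(k^2/d)^j/j!$. Hence, by~\eqref{eq:x-bound} and the bound $d\geq e^{2r}>100r$,
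\[
\log f\leq\frac{k^2}{d}(x-1)<\frac{(d+r)^2}{d(d-r-2)}\,rw<\frac{3rw}{2}.
\]
Convexity of the exponential and the inequality $r\leq e^{r/2}$ now give
\[
f-1<we^{3r/2}\leq we^{2r}/r\leq wd/r.
\]
But~\eqref{eq:f-z} shows that $f-1>4\gamma w>wd/r$. This contradiction completes the proof of Lemma~\ref{lem:solutions}.\qed

\end{document}
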